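\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\let\epsilon=\varepsilon
\let\phi=\varphi
\let\theta=\vartheta

\begin{document}
\title{An Energy Argument for the Decay of Breathers under Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eckmann and Wayne on the slow drift of
breathers in a discrete nonlinear Schr\"odinger chain which is damped at one
end. It rests on an energy identity and on the fact that a free wave cannot
avoid the damped site. No eigenvalues are computed, and no re-orthogonalization
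is needed. The original statement requires a correction: the damping displaces
the center of the trapping neighborhood, and we show that the bounds are false
as printed. For the displaced neighborhood, measured in the energy norm, we
prove every assertion with its original constants. In the original variables we
obtain confinement with the sharp constant, over the whole slow time scale.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider a chain of $n\ge2$ oscillators with weak coupling and with friction
at the last site. In the rescaled, rotating variables of \cite{EW18,EW}, it is
governed by
\begin{equation}\label{eq:main}
 -i\dot w_j=-\epsilon(\Delta w)_j-w_j+|w_j|^2w_j
 +i\gamma\epsilon\,\delta_{n,j}w_j~,\qquad j=1,\dots,n~,
\end{equation}
where $(\Delta w)_j=w_{j-1}-2w_j+w_{j+1}$, with $w_0=w_1$ and $w_{n+1}=w_n$.
Since $\sum|w_j|^2$ does not increase, solutions exist for all $t\ge0$.

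For $\gamma=0$ and small $\epsilon$ there are breathers
$e^{i(t\phi+\theta)}p(\phi)$, with a real profile $p(\phi)$ concentrated at the
first site (Lemma~\ref{lem:breather}). Their orbits fill a cylinder in
$\mathbb C^n$. For $\gamma>0$, nearby solutions slide slowly along this
cylinder, and one describes them by writing
\begin{equation}\label{eq:ansatz}
 w(t)=e^{i(t\phi(t)+\theta(t))}\bigl(p(\phi(t))+z(t)\bigr)~.
\end{equation}

We regard $\mathbb C^n$ as a real vector space, with scalar product
$\langle u,v\rangle=\operatorname{Re}\sum\bar u_jv_j$ and norm $\|\cdot\|$. The
unit vector at site $j$ is $e_j$, and a prime means $\partial_\phi$. As in
\cite{EW}, the normal space to the cylinder is
\[
 X_\phi=\{z:\ \langle p(\phi),z\rangle=\langle ip'(\phi),z\rangle=0\}~.
\]
With $\phi_0=\phi(0)$, we set
\[
 \rho=\gamma\epsilon^n~,\qquad \omega=1+\phi~,\qquad
 \delta(t)=\phi(t)-\phi_0~,\qquad
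 s(t)=\int_0^t\bigl(\sigma\dot\phi(\sigma)+\dot\theta(\sigma)\bigr)\,d\sigma~.
\]

The main theorem of Eckmann and Wayne \cite[Theorem 1.1]{EW} concerns data with
$z(0)\in X_{\phi_0}$ and $\|z(0)\|\le\rho$. It asserts that $\|z(t)\|\le2\rho$
up to a time $T=\mathrm{const}/\epsilon$, that $\|z(T)\|\le\rho$ and
$|\delta(T)|,|s(T)|<1$, and that the hypothesis is restored at time $T$ with a
new frequency $\phi_1\approx\phi_0-2\gamma\epsilon^{2n-1}T$.

\emph{Taken literally, the bounds on $z$ are false.} The friction acts on the
tail of the breather itself, with a force of size $\rho$. This force appears in
\cite[Sec.~3]{EW} as $-C_\Gamma p(\phi)$, but is missing from the equation for
the normal component in \cite[Sec.~7]{EW}. It makes $z$ oscillate around a
non-zero vector $a(\phi)\in X_\phi$, of the form
\begin{equation}\label{eq:a}
 a(\phi)=i(-1)^{n-1}\omega^{1/2-n}\rho\,e_n+O(\epsilon\rho)~.
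\end{equation}
As a result, admissible orbits can move to a distance of about $3\rho$ from the
cylinder, and they need not be back within $\rho$ at time $T$
(Proposition~\ref{prop:counter}). We therefore measure $z\in X_\phi$ by
\begin{equation}\label{eq:d}
 d_\phi(z)=\|z-a(\phi)\|_\phi~,\qquad\text{where}\quad
 \|\cdot\|_\phi=(1+O(\epsilon))\,\|\cdot\|
\end{equation}
is the energy norm. Both $a$ and $\|\cdot\|_\phi$ are defined in
Sec.~\ref{sec:normal}. The case $R=1$ of the following result is the statement
of \cite{EW}, with $d_\phi(z)$ in place of $\|z\|$.

\begin{theorem}\label{thm:main}
Fix $n\ge2$, $\tau>0$ and $R>0$, and let $T=\tau/\epsilon$. There is an
$\epsilon_*>0$ with the following property. Let $0<\epsilon,\gamma\le\epsilon_*$
and $|\phi_0|\le1/2$, and suppose that
\[
 w(0)=e^{i\theta_0}\bigl(p(\phi_0)+z_0\bigr)~,\qquad z_0\in X_{\phi_0}~,\qquad
 d_{\phi_0}(z_0)\le R\gamma\epsilon^n~.
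\]
Then the solution of \eqref{eq:main} has the form \eqref{eq:ansatz} on $[0,T]$,
starting from $(\phi_0,\theta_0,z_0)$ and with $z(t)\in X_{\phi(t)}$. Moreover:
\begin{enumerate}
\item $d_{\phi(t)}(z(t))\le2R\gamma\epsilon^n$ for $0\le t\le T$, and
 $d_{\phi(T)}(z(T))\le R\gamma\epsilon^n$.
\item $\delta(T)=O(\gamma\epsilon^{2n-2})$ and
 $s(T)=O(\gamma^2\epsilon^{2n-1})$. In particular, $|\delta(T)|,|s(T)|<1$.
\item $w(T)=e^{i(T\phi_1+\theta_1)}(p(\phi_1)+z_1)$, where $z_1\in X_{\phi_1}$,
 $d_{\phi_1}(z_1)\le R\gamma\epsilon^n$, and
 \[
  \phi_1-\phi_0=-2\gamma\epsilon^{2n-1}T\,
  \bigl((1+\phi_0)^{3-2n}+O(\epsilon)\bigr)~.
 \]
\end{enumerate}
\end{theorem}

Throughout, the constants in $O(\cdot)$ depend only on $n$, $\tau$ and $R$, and
$o(\cdot)$ refers to the limit $(\epsilon,\gamma)\to0$. No relation between
$\epsilon$ and $\gamma$ is assumed. Since $R$ is arbitrary, all the initial data
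of \cite{EW} are covered. Iteration gives the following statement in the
original variables.

\begin{corollary}\label{cor:long}
Let $\epsilon,\gamma>0$ be small, $|\phi_0|\le1/2$, $z_0\in X_{\phi_0}$ and
$\|z_0\|\le\gamma\epsilon^n$. Then \eqref{eq:ansatz} holds, with
$z(t)\in X_{\phi(t)}$, until $\phi$ has decreased to $-1/2$. Uniformly up to
that time, and with a constant $\kappa>0$ depending only on $n$,
\begin{align*}
 \|z(t)\|&\le\Bigl(\omega(t)^{1/2-n}
 +e^{-\kappa\gamma\epsilon t}\bigl(1+\omega(0)^{1/2-n}\bigr)+o(1)\Bigr)
 \gamma\epsilon^n~,\\
 \omega(t)^{2n-2}&=\omega(0)^{2n-2}
 -4(n-1)\gamma\epsilon^{2n-1}t\,\bigl(1+O(\epsilon)\bigr)~.
\end{align*}
\end{corollary}

For $\phi$ near $0$, the coefficient of $\gamma\epsilon^n$ thus starts near the
sharp value $3$ and relaxes to about $1$.

\begin{remark}
The proof in \cite{EW} resolves the $(n-1)$-fold degenerate eigenvalues $\pm i$
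of the linearization by perturbation theory, follows eigenvalues and
eigenvectors as the damping is turned on, and deduces a semigroup bound. It then
solves the nonlinear problem in a fixed frame and re-orthogonalizes. Here the
spectral analysis and the semigroup bound are replaced by the elementary
Lemma~\ref{lem:obs} and an energy identity for the nonlinear flow. The last step
disappears because the frame moves with the solution.
\end{remark}

Several ingredients are classical. The decomposition \eqref{eq:ansatz} and the
space $X_\phi$ are taken from \cite{EW18,EW}, and go back to modulation theory
\cite{W85}. The second variation of the energy is the usual Lyapunov function
for solitary waves \cite{W86}. Deducing decay from the observability of the
undamped motion is a standard argument in control theory, see Haraux \cite{H}.
The leading term of \eqref{eq:a} is the ``twist'' which Caballero and Wayne
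\cite{CW} found in their damped and driven breathers, and observed numerically
in the metastable states. Their stability analysis relies on the spectral
results of \cite{EW}. For chains of rotators, a Lyapunov function approach to
slow energy decay is given in \cite{DLS}.

In Sec.~\ref{sec:normal} we define $a$ and the energy norm. The equations of
motion are derived in Sec.~\ref{sec:evolution}, and Theorem~\ref{thm:main} is
proved in Sec.~\ref{sec:energy}. Sec.~\ref{sec:iter} contains the proof of the
corollary, and Sec.~\ref{sec:counter} the counterexamples. No result of
\cite{EW} is assumed.

We close the introduction by constructing the breathers, by continuation from
$\epsilon=0$ as in \cite{MA,EW18}. With products taken componentwise, let
\[
 F_\phi(w)=\omega w+\epsilon\Delta w-|w|^2w~,\qquad
 \Gamma w=\gamma\epsilon\,w_ne_n~,
\]
so that \eqref{eq:main} reads $\dot w=-iF_0(w)-\Gamma w$.

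\begin{lemma}\label{lem:breather}
For small $\epsilon$ and $|\phi|\le3/4$, the equation $F_\phi(p)=0$ has a real
solution $p(\phi)$, smooth in $\phi$, with
\[
 p_j(\phi)=(-\epsilon)^{j-1}\bigl(\omega^{3/2-j}+O(\epsilon)\bigr)~.
\]
This expansion may be differentiated any fixed number of times in $\phi$.
\end{lemma}

\begin{proof}
Put $p_j=\epsilon^{j-1}q_j$ and divide the $j$th equation by $\epsilon^{j-1}$.
The resulting system is polynomial in $(q,\phi,\epsilon)$. At $\epsilon=0$ it is
$\omega q_1-q_1^3=0$ and $\omega q_j+q_{j-1}=0$ for $j\ge2$. This is solved by
$q_j=(-1)^{j-1}\omega^{3/2-j}$, where the Jacobian is triangular with diagonal
$(-2\omega,\omega,\dots,\omega)$. The implicit function theorem applies,
uniformly on the compact interval $|\phi|\le3/4$.
\end{proof}

In particular,
\begin{equation}\label{eq:sizes}
 m\equiv\langle p,p'\rangle=\tfrac12+O(\epsilon)~,\qquad
 \Gamma p=O(\rho)~,\qquad \Gamma p'=O(\rho)~.
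\end{equation}

\section{The linearization on the normal space}\label{sec:normal}

We omit the argument $\phi$ when no confusion can arise. The derivative of
$F_\phi$ at $p$ is the symmetric, real-linear operator
\[
 Ky=\omega y+\epsilon\Delta y-p^2(2y+\bar y)~.
\]
Differentiating $F_\phi(e^{i\theta}p(\phi))=0$ in $\theta$ and in $\phi$ gives
$K(ip)=0$ and $Kp'=-p$. Hence $-iK$ maps $X$ into itself: for $y\in X$,
\[
 \langle p,-iKy\rangle=\langle K(ip),y\rangle=0~,\qquad
 \langle ip',-iKy\rangle=-\langle Kp',y\rangle=\langle p,y\rangle=0~.
\]
The projection onto $X$ along the tangent vectors $p'$ and $ip$ is
\[
 Pu=u-m^{-1}\langle p,u\rangle\,p'-m^{-1}\langle ip',u\rangle\,ip~.
\]
The operators $K$, $P$ and their $\phi$-derivatives are $O(1)$. From
\eqref{eq:sizes}, the symmetry of $\Gamma$, and
$\langle p,\Gamma p\rangle=O(\epsilon^{n-1}\rho)$, we get
\begin{equation}\label{eq:PGamma}
 P\Gamma=\Gamma+O(\rho)~,\qquad P\Gamma p=\Gamma p+O(\epsilon\rho)~.
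\end{equation}

We write $\widehat y=(y_2,\dots,y_n)$, keeping the indices $2,\dots,n$. Let $S$
be the real symmetric matrix obtained by deleting the first row and column of
$\Delta$.

\begin{lemma}\label{lem:K}
For $y\in X$ one has
\[
 y_1=O(\epsilon\|y\|)~,\qquad Ky=\omega y+O(\epsilon\|y\|)~,\qquad
 \widehat{Ky}=(\omega+\epsilon S)\widehat y+O(\epsilon^2\|y\|)~.
\]
\end{lemma}

\begin{proof}
The conditions defining $X$ are $\sum p_j\operatorname{Re}y_j=0$ and
$\sum p_j'\operatorname{Im}y_j=0$. Here $p_1$ and $p_1'$ are bounded away from
$0$, and all other coefficients are $O(\epsilon)$. This gives the first claim.
The other two follow from it and the formula for $K$, because
$p_j^2=O(\epsilon^2)$ for $j\ge2$.
\end{proof}

The \emph{energy norm} on $X$ is defined by
\[
 \|y\|_\phi^2=\omega^{-1}\langle y,Ky\rangle~.
\]
By Lemma~\ref{lem:K}, it satisfies \eqref{eq:d}. Next, the operator
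$L=-iK-P\Gamma$ maps $X$ into itself, and equals $-i\omega+O(\epsilon)$ there.
It therefore has an inverse of size $O(1)$ on $X$. The \emph{displacement}
$a\in X$ is defined by
\begin{equation}\label{eq:defa}
 La=P\Gamma p~.
\end{equation}
Thus $a=O(\rho)$ and, by \eqref{eq:PGamma},
$-i\omega a=\Gamma p+O(\epsilon\rho)$, which is \eqref{eq:a}. We also have
\begin{equation}\label{eq:aprime}
 a'=O(\rho)~.
\end{equation}
Indeed, $a=A^{-1}P\Gamma p$, where $A=LP+1-P$ acts on the fixed space
$\mathbb C^n$. The operators $A^{-1}$ and $A'$ are $O(1)$, while $P\Gamma p$ and
its derivative are $O(\rho)$ by \eqref{eq:sizes}.

\section{Evolution equations in the moving frame}\label{sec:evolution}

Let $\alpha=t\phi+\theta$, so that $\dot\alpha=\phi+\dot s$ and
$z=e^{-i\alpha}w-p(\phi)$. We determine $(\alpha,\phi)$ at each time from the
two equations
\begin{equation}\label{eq:constraint}
 \langle ip'(\phi),z\rangle=0~,\qquad \langle p(\phi),z\rangle=0~.
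\end{equation}
Their Jacobian with respect to $(\alpha,\phi)$ is $-m\,\mathrm{Id}+O(\|z\|)$. By
the implicit function theorem, the initial decomposition continues smoothly for
as long as $z$ is small and $|\phi|<3/4$. We put
\[
 y=z-a(\phi)\in X_\phi~,\qquad d(t)=\|y(t)\|_{\phi(t)}~.
\]

\begin{proposition}\label{prop:evolution}
On any time interval on which
\begin{equation}\label{eq:apriori}
 |\phi|\le2/3\qquad\text{and}\qquad d\le2R\rho~,
\end{equation}
one has
\begin{align}
 \dot\phi&=-2\gamma\epsilon^{2n-1}\bigl(\omega^{3-2n}+O(\epsilon)\bigr)~,
 \qquad \dot s=O(\rho^2)~,\label{eq:phidot}\\
 \dot y&=-iKy-P\Gamma y+O(\rho^2)~.\label{eq:ydot}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:apriori}, $y$ and $z$ are $O(\rho)$. Substituting
\eqref{eq:ansatz} into \eqref{eq:main} gives
\[
 \dot z+\dot\phi\,p'+\dot s\,i(p+z)=-iF_\phi(p+z)-\Gamma(p+z)~.
\]
Now $F_\phi(p+z)=Kz+O(\rho^2)$, and $z=Pz$ implies
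$\dot z=P\dot z+\dot\phi\,P'z$. With $r=\rho^2+\rho|\dot\phi|+\rho|\dot s|$, we
obtain
\begin{equation}\label{eq:split}
 P\dot z+\dot\phi\,p'+\dot s\,ip=-iKz-\Gamma z-\Gamma p+O(r)~.
\end{equation}
Take the scalar products with $p$ and with $ip'$. The terms $P\dot z$ and $-iKz$
lie in $X$ and drop out, and $\Gamma z$ contributes $O(\rho^2)$ by
\eqref{eq:sizes}. What remains is
\[
 m\dot\phi=-\gamma\epsilon p_n^2+O(r)~,\qquad m\dot s=O(r)~.
\]
Since $\gamma\epsilon p_n^2=O(\rho)$ and $\rho$ is small, this shows that
$|\dot\phi|+|\dot s|=O(\rho)$. Hence $r=O(\rho^2)$, and \eqref{eq:phidot}
follows from Lemma~\ref{lem:breather}.

Applying $P$ to \eqref{eq:split} and using \eqref{eq:defa}, we find
$P\dot z=Lz-La+O(\rho^2)=Ly+O(\rho^2)$. Finally,
$\dot y-P\dot z=\dot\phi\,(P'z-a')=O(\rho^2)$ by \eqref{eq:aprime}. This proves
\eqref{eq:ydot}.
\end{proof}

\section{The effect of the dissipation on the energy}\label{sec:energy}

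Energy is removed only at site $n$, so we need to know that every free wave
visits this site. The induction in the next proof is a time-dependent version of
the one used for eigenvectors of tri-diagonal matrices in \cite[Sec.~5]{EW}.

\begin{lemma}\label{lem:obs}
There is a $\kappa>0$, depending only on $n$ and $\tau$, such that for all
$v=(v_2,\dots,v_n)$,
\[
 \int_0^\tau\bigl|(e^{-i\sigma S}v)_n\bigr|^2\,d\sigma\ge\kappa\|v\|^2~.
\]
\end{lemma}

\begin{proof}
By compactness of the unit sphere, it suffices to show that the integral
vanishes only for $v=0$. Let $u(\sigma)=e^{-i\sigma S}v$, and suppose that
$u_n\equiv0$ on $[0,\tau]$. If $u_j,\dots,u_n$ vanish identically and $j\ge3$,
the equation $i\,du_j/d\sigma=(Su)_j$ reduces to $u_{j-1}\equiv0$. By induction,
$u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $[0,t_*]$ be the largest subinterval of $[0,T]$ on which \eqref{eq:apriori}
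holds. Note that $n\ge2$ implies $\gamma\epsilon^{2n-2}\le\rho\le\gamma\epsilon^2$.

\emph{The energy identity.} Differentiate $d^2=\omega^{-1}\langle y,Ky\rangle$,
using \eqref{eq:ydot}. The Hamiltonian part contributes nothing, since
$\langle Ky,-iKy\rangle=0$. The remainder in \eqref{eq:ydot} and the time
dependence of $\omega^{-1}K$ contribute $O(\rho^3)$. By Lemma~\ref{lem:K} and
\eqref{eq:PGamma},
\begin{equation}\label{eq:energy}
 \partial_t(d^2)=-2\langle\omega^{-1}Ky,P\Gamma y\rangle+O(\rho^3)
 =-2\gamma\epsilon|y_n|^2+O(\gamma\epsilon^2\rho^2)~.
\end{equation}
Integrating \eqref{eq:energy} and \eqref{eq:phidot}, we get for $t\le t_*$
\begin{equation}\label{eq:growth}
 d(t)^2\le d(0)^2+O(\gamma\epsilon\rho^2)~,\qquad
 \delta(t)=O(\gamma\epsilon^{2n-2})=O(\rho)~.
\end{equation}
So both inequalities in \eqref{eq:apriori} are strict at $t_*$, and therefore
$t_*=T$.

\emph{The loss of energy.} By \eqref{eq:ydot}, Lemma~\ref{lem:K} and the bound
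on $\delta$,
\[
 \partial_t\widehat y=-i(1+\phi_0+\epsilon S)\widehat y
 +O\bigl(\epsilon(\epsilon+\gamma)\rho\bigr)~.
\]
The linear part generates a unitary group. Hence, for $t\le T=\tau/\epsilon$,
\begin{equation}\label{eq:free}
 \widehat y(t)=e^{-i(1+\phi_0)t}e^{-i\epsilon tS}\,\widehat y(0)
 +O\bigl((\epsilon+\gamma)\rho\bigr)~.
\end{equation}
Since $\|\widehat y(0)\|^2=d(0)^2+O(\epsilon\rho^2)$, Lemma~\ref{lem:obs} gives
\[
 \epsilon\int_0^T|y_n|^2\,dt\ge\kappa\,d(0)^2-O\bigl((\epsilon+\gamma)\rho^2\bigr)~.
\]
We insert this into the integral of \eqref{eq:energy} and find, for small
$\epsilon$ and $\gamma$,
\begin{equation}\label{eq:contract}
 d(T)^2\le(1-2\kappa\gamma)\,d(0)^2+O\bigl(\gamma(\epsilon+\gamma)\rho^2\bigr)
 \le(1-\kappa\gamma)R^2\rho^2~.
\end{equation}
This proves item 1. Item 2 follows by integrating \eqref{eq:phidot}. For item 3,
take $(\phi_1,\theta_1,z_1)=(\phi(T),\theta(T),z(T))$ and use \eqref{eq:phidot}
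with $\omega=1+\phi_0+O(\rho)$.
\end{proof}

\begin{remark}
In \cite{EW}, $z(t)$ is kept in the fixed space $X_{\phi_0}$ until time $T$.
Items 1 and 2 also hold with this convention, and with $d_{\phi_0}$ in place of
$d_{\phi(t)}$. To see this, replace the vectors $ip'(\phi)$ and $p(\phi)$ in
\eqref{eq:constraint} by their values at $\phi_0$. Our decomposition solves the
new equations up to $O(|\delta|\rho)=O(\rho^2)$, and their Jacobian is still
$-m\,\mathrm{Id}+O(\rho)$. Solving them exactly changes $\alpha$, $\phi$ and $z$
by $O(\rho^2)$. It therefore changes $s=\alpha-\theta_0-\int_0^t\phi$ by
$O(\rho^2T)$, and $d^2$ by $O(\rho^3)$. The latter is absorbed by the margins in
\eqref{eq:growth} and \eqref{eq:contract}.
\end{remark}

\section{Iterating the bounds}\label{sec:iter}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
By \eqref{eq:a}, $d(0)\le(1+\omega(0)^{1/2-n}+O(\epsilon))\rho$. Thus
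Theorem~\ref{thm:main} applies with $\tau=1$ and $R=2^n+1$. The equation is
autonomous and $\phi$ decreases, so by item 3 we can restart at $T,2T,\dots$ as
long as $\phi\ge-1/2$. Iterating the first inequality in \eqref{eq:contract} and
summing the geometric series gives
\[
 d(kT)^2\le e^{-2\kappa\gamma k}d(0)^2+O\bigl((\epsilon+\gamma)\rho^2\bigr)~.
\]
Using \eqref{eq:growth} between these times, we get
$d(t)\le e^{-\kappa\gamma\epsilon t}d(0)+o(\rho)$. The first claim now follows
from $\|z\|\le\|a\|+(1+O(\epsilon))d$ and \eqref{eq:a}. For the second, multiply
the equation for $\dot\phi$ in \eqref{eq:phidot} by $(2n-2)\omega^{2n-3}$ and
integrate.
\end{proof}

\section{The need for the correction}\label{sec:counter}

This section is not used in the proofs above. We state the counterexamples in
terms of the Euclidean distance $D(t)$ from $w(t)$ to the cylinder. Since
$\|z(t)\|\ge D(t)$ in every representation \eqref{eq:ansatz}, they cannot be
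avoided by another choice of $\phi$ and $\theta$.

\begin{proposition}\label{prop:counter}
Let $\phi_0=\theta_0=0$.
\begin{enumerate}
\item There is a $z_0\in X_0$ with $\|z_0\|=\rho$ for which
 $D(\pi)=(3+o(1))\rho$.
\item Let $z_0=0$. For every $\tau>0$ there is a sequence $\epsilon\to0$ along
 which $D(\tau/\epsilon)\ge(\sqrt2-o(1))\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the decomposition of Theorem~\ref{thm:main}, with $R=3$. Let
$p(\phi)+u=e^{i\beta}p(\psi)$ be a point of the cylinder nearest to $p(\phi)+z$.
Then $\|u\|\le2\|z\|=O(\rho)$. Because $p_1$ and $p_1'$ are bounded below, the
first component of this identity gives $|\psi-\phi|+|e^{i\beta}-1|=O(\rho)$. The
other components then give $\widehat u=O(\epsilon\rho)$. From
$\|\widehat z-\widehat u\|\le D\le\|z\|$ and Lemma~\ref{lem:K} we conclude that
$D=\|\widehat z\|+O(\epsilon\rho)$.

Set $b=i(-1)^{n-1}\rho\,\widehat e_n$. By \eqref{eq:a} and \eqref{eq:free}, for
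$t\le T$,
\[
 \widehat z(t)=b+e^{-it}e^{-i\epsilon tS}(\widehat z_0-b)+o(\rho)~.
\]
For $z_0=-\rho\,a(0)/\|a(0)\|$ this gives $\widehat z(\pi)=3b+o(\rho)$, which
proves the first claim. For $z_0=0$ it gives
\[
 \rho^{-2}\|\widehat z(T)\|^2
 =2-2\operatorname{Re}\bigl(e^{-i\tau/\epsilon}(e^{-i\tau S})_{nn}\bigr)+o(1)~.
\]
The matrix element does not depend on $\epsilon$, so the real part is
non-positive along a sequence $\epsilon\to0$.
\end{proof}

\begin{remark}
The choice of norm in \eqref{eq:d} matters only for very weak damping. If
$\gamma\ge C\epsilon$ with $C$ large, the gain in \eqref{eq:contract} absorbs
the factors $1+O(\epsilon)$, and Theorem~\ref{thm:main} also holds with
$\|z-a\|$ in place of $d_\phi(z)$.

For $n\ge3$ and unrestricted $\gamma$, this Euclidean version fails for all but
countably many $\tau$. Indeed, fix $\epsilon$ and let $\gamma\to0$. By
\eqref{eq:ydot}, the map $y(0)/\rho\mapsto y(T)/\rho$ tends to $e^{TM}$, where
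$M=-iK$ acts on $X_{\phi_0}$. This map preserves the energy norm, and hence
volume. So it sends the Euclidean unit ball into itself only if it is a
Euclidean isometry. The times $T$ for which this happens form a closed subgroup
of $\mathbb R$. The subgroup is proper, and hence discrete, because
$y=p_1e_2-p_2e_1+i(p_1'e_3-p_3'e_1)$ lies in $X$ and
\[
 \langle y,My\rangle
 =2\sum_jp_j^2\operatorname{Re}y_j\operatorname{Im}y_j=2p_1^2p_2p_3'\ne0~.
\]
Letting $\epsilon$ run through a sequence tending to $0$ proves the claim.
\end{remark}

\end{document}
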